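# The massless 2(2S+1)-component model for any spin, and a helicity sum rule for covariant Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvoeglazov related the massless Joos–Weinberg Lagrangian of spin 1 to Hayashi's antisymmetric tensor field and concluded that its quanta are longitudinal. We determine the massless quanta for every spin, and more generally for every free Lorentz-covariant Lagrangian with finitely many components, whatever its order and gauge symmetry. Two signatures for each spin decide whether the Fermi (Gupta–Bleuler) method works and which helicities it leaves. For the Joos–Weinberg model the subsidiary condition is unique and local. It leaves the helicities $S-1,S-3,\dots,1-S$ twice for integer $S$, and all $2S+1$ helicities once for half-integer $S$. We extend the connection with Hayashi's theory to all integer spins, remove the apparent conflict with Weinberg's helicity theorem, and derive three restrictions on possible Lagrangians.

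KEYWORDS: high-spin particles, Joos–Weinberg formalism, indefinite metric, notoph, duality

PACS: 03.65.Pm, 11.10.Ef, 11.30.Cp

## 1. Introduction

Fields in the representation $(S,0)\oplus(0,S)$ describe a massive particle of spin $S$ without components of lower spin [1]. Their equation has order $2S$, however, and at zero mass most of its solutions are multipole modes of indefinite norm. It is therefore not evident which particles the massless Lagrangian describes. *Table I* shows the answer obtained below for the lowest spins.

*Table I.* Modes of the massless self-conjugate Joos–Weinberg field at fixed momentum.

| $S$ | All modes | Negative norm | Physical helicities |
|---|---|---|---|
| 1/2 | 2 | 0 | $\pm1/2$ |
| 1 | 6 | 2 | $0$, twice |
| 3/2 | 12 | 4 | $\pm1/2,\ \pm3/2$ |
| 2 | 20 | 8 | $\pm1$, twice |
| 5/2 | 30 | 12 | $\pm1/2,\ \pm3/2,\ \pm5/2$ |
| 3 | 42 | 18 | $0,\ \pm2$, twice |

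The state of the problem is as follows.

— The first main result of ref. [2] concerns $S=1$. With a generalized Lorentz condition, the Joos–Weinberg Lagrangian reduces to that of the antisymmetric gauge field [3], whose quantum has helicity zero. This was taken to contradict Weinberg's theorem [1b], by which a field of type $(A,B)$ annihilates only massless particles of helicity $B-A$.

— Avdeev and Chizhov [4] solved the same spin-1 model in tensor form. They discarded the solutions that grow with time and found two states of helicity zero and positive energy. This is the closest earlier result known to me. We shall see that their prescription loses physical states for every $S\ge3/2$.

— For higher spins, actions of this kind appear among the non-unitary conformal theories [5]. A recent explicit study of the Joos–Weinberg field treats massive spin 3/2 [6]. I know of no determination of the positive-norm massless content for $S>1$.

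— For a general Lagrangian, spin projectors give the massive spectrum but are singular on the light cone. Current algorithms find the massless spectrum model by model, from the components of the saturated propagator [7].

— Ref. [2] also uses Sudbery's vector-valued Lagrangian [8], on which duality rotations act algebraically. Known scalar actions with this property give up manifest covariance, or a quadratic form, or a finite set of fields, or the absence of extra modes [9].

These points have a common treatment. One evaluates the kinetic matrix on the two sides of the light cone and compares its signatures.

## 2. Model

We use the metric $(+,-,-,-)$ and the notation
$$n=2S,\qquad \omega=|\vec p\,|,\qquad u=p_0-\omega,\qquad v=p_0+\omega,\qquad t=p^2=uv .$$
The signature (sig) of a Hermitian form is the number of positive squares minus the number of negative ones.

Right-handed spinors transform with $g\in SL(2,\mathbb C)$ and left-handed ones with $g^{\dagger-1}$. The matrix $P=p_0-\vec\sigma\cdot\vec p$ maps right-handed spinors covariantly to left-handed ones. The matrix $\bar P=p_0+\vec\sigma\cdot\vec p$ maps them back, and $P\bar P=t$.

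Let $\Phi$ and $\Xi$ be symmetric spinors of rank $n$, right- and left-handed respectively, and put $\Psi=(\Phi,\Xi)$. Up to normalization and a divergence, the massless Joos–Weinberg Lagrangian is
$$\mathcal L^{JW}=\Phi^\dagger\,\Pi(i\partial)\,\Phi+\Xi^\dagger\,\bar\Pi(i\partial)\,\Xi,\qquad \Pi=P^{\otimes n},\quad \bar\Pi=\bar P^{\otimes n}. \tag{2.1}$$
On the component of helicity $h$,
$$\Pi=u^{S+h}v^{S-h},\qquad \bar\Pi=u^{S-h}v^{S+h}. \tag{2.2}$$
As in [2], we take the Majorana interpretation $\Xi=(i\sigma_2)^{\otimes n}\Phi^*$, with normal statistics. The positive-frequency parts of $\Phi$ and $\Xi$ are then independent and determine the field. Without this condition all multiplicities are doubled.

Eq. (2.1) is a case of the general *covariant Lagrangian*
$$\mathcal L=\Psi^\dagger K(i\partial)\Psi,\qquad T(g)^\dagger K(gp)\,T(g)=K(p). \tag{2.3}$$
Here $T$ is a finite-dimensional representation of $SL(2,\mathbb C)$, unitary on rotations, and $K(p)$ is a Hermitian matrix of polynomials. We allow $\det K\equiv0$. Complex fields are listed together with their conjugates, so that all one-particle states have positive frequency.

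**Massless solutions.** Consider functions $f(p)=w(p)/t^l$, where $w$ is smooth and has compact support away from the origin and the backward cone. Define
$$\oint f=\int d^3p\ \operatorname*{Res}_{p_0=\omega}f=\frac{(-1)^{l-1}}{(l-1)!}\int d^4p\ w(p)\,\delta^{(l-1)}(p^2). \tag{2.4}$$
The residue is computed from the Taylor expansion of $w$. The last expression shows that the operation is Lorentz invariant.

The fields $\Psi_f(x)=\oint e^{-ipx}f$ are the packets of massless plane waves multiplied by polynomials in time. Such a field vanishes exactly when $f$ is smooth. Hence a differential equation $C(i\partial)\Psi_f=0$ holds exactly when $C(p)f$ is smooth.

On solutions of $K\Psi=0$ the canonical scalar product is
$$\langle f,f'\rangle=\oint f^\dagger Kf'. \tag{2.5}$$
Indeed, at fixed $\vec p$ the Noether charge pairs frequencies $z$ and $z'$ through the kernel $[K(z')-K(z)]/(z'-z)$. Insert the pole parts of $f^\dagger$ and $f'$, and take the $z$ contour inside the $z'$ contour. The term with $K(z)$ vanishes because $f^\dagger K$ is regular. In the other term $Kf'$ is regular, so the $z'$ integral sets $z'=z$. This gives (2.5), up to a positive constant.

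**Lemma.** *Near each point of the forward cone there is a smooth frame of vectors with definite helicities $h_i$ in which*
$$f^\dagger Kf'=\sum_i\epsilon_i\,t^{m_i}f_i^*f'_i,\qquad \epsilon_i\in\{0,\pm1\},\quad m_i\in\{0,1,2,\dots\}. \tag{2.6}$$
*The list $(h_i,\epsilon_i,m_i)$ can be taken the same at all points.*

*Proof.* On the curve $k(t)=(\sqrt{1+t},0,0,1)$ the matrix $K$ commutes with the rotation generator $J_3$. Take a helicity block that is not identically zero, and let $m$ be the lowest order of vanishing of its entries at $t=0$.

The coefficient of $t^m$ is a nonzero Hermitian matrix. So some constant vector $e$ has $e^\dagger Ke=t^mc(t)$ with $c(0)\ne0$. Complete $e$ to a basis, and replace each other basis vector $e'$ by $e'-e\,(e^\dagger Ke')/(e^\dagger Ke)$. This is analytic at $t=0$. Divide $e$ by $|c|^{1/2}$ and repeat on the remaining vectors. This proves (2.6) on the curve.

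A momentum $p$ near the cone is reached from $k(p^2)$ by a boost along the third axis followed by a rotation. Locally both can be chosen smooth in $p$. They carry the frame to $p$ and preserve helicity. ∎

Components with $\epsilon_i=0$ are annihilated by $K$ also off shell. They are the pure gauge modes, and $\mathcal H$ will denote the solutions modulo these. For the other components the field equation says $\operatorname{ord}f_i\le m_i$, where ord is the order of the pole at $t=0$.

The pole parts at a given $\vec p$ thus form a space $\mathcal H(\vec p)$ of dimension
$$d=\sum_{\epsilon_i\ne0}m_i .$$
Equivalently, $d$ is the lowest order in $t$ among the minors of $K$ whose size is its generic rank.

The residue in (2.5) defines a form on $\mathcal H(\vec p)$. In the basis $\sqrt{2p_0}\,t^{-a}$, $a=1,\dots,m_i$, the $i$-th block has the matrix
$$\epsilon_i\,\delta_{a+b,\,m_i+1}. \tag{2.7}$$
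This matrix is nondegenerate. Its signature is $\epsilon_i$ for odd $m_i$ and zero for even $m_i$.

**The Fermi method.** A *Fermi subspace* is a Poincaré-invariant subspace $\mathcal V\subset\mathcal H$, specified by its spaces of values $\mathcal V(\vec p)\subset\mathcal H(\vec p)$, such that
$$\text{the form is non-negative on }\mathcal V(\vec p),\qquad \mathcal V(\vec p)^\perp\subset\mathcal V(\vec p). \tag{2.8}$$
This is the usual Gupta–Bleuler structure [10]. The second condition says that the subsidiary conditions commute among themselves, as $\partial^\mu A_\mu$ does in electrodynamics. It prevents one from simply deleting a ghost. If a theory has no negative norms, $\mathcal V=\mathcal H$ is a Fermi subspace.

The *physical states* of momentum $\vec p$ are $\mathcal V(\vec p)/\mathcal V(\vec p)^\perp$. Multiplication by $t$ is symmetric and nilpotent, so it vanishes on this positive space. Consequently $f^\dagger Kf'$ has at most a simple pole on $\mathcal V$. The coefficient of this pole is a Lorentz scalar, so Lorentz transformations map the physical spaces isometrically onto one another. They therefore form a finite sum of Wigner's helicity representations.

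## 3. Main Results

### 1) The helicity sum rule

Take $p_+=(\mu,0,0,0)$ and $p_-=(0,0,0,\mu)$ with $\mu>0$ small. Their little groups are $SU(2)$ and $SU(1,1)$. Under either group the field components split into multiplets of dimension $2j+1$. Let $\sigma_j^\pm$ be the signature of $K(p_\pm)$ on the highest-weight vectors of weight $j$.

**Theorem 1.** *For any covariant Lagrangian define*
$$\boxed{\ \nu_h=\frac12\sum_{j=|h|,\,|h|+1,\dots}\Big[\sigma_j^+-(-1)^{j-h}\sigma_j^-\Big].\ } \tag{3.1}$$

*(a) The signature of the helicity-$h$ part of $\mathcal H(\vec p)$ is $\nu_h$. In particular, there are $\frac12(d-\sum_h\nu_h)$ massless modes of negative norm.*

*(b) A Fermi subspace exists if and only if all $\nu_h\ge0$.*

*(c) For every Fermi subspace, helicity $h$ occurs exactly $\nu_h$ times among the physical states.*

*Proof of (a).* Let $K_h$ be the helicity block of $K$. By (2.6) and (2.7), the required signature is
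$$\sum_{h_i=h,\ m_i\ \mathrm{odd}}\epsilon_i=\tfrac12\big[\operatorname{sig}K_h|_{t>0}-\operatorname{sig}K_h|_{t<0}\big]. \tag{3.2}$$
A boost along the third axis commutes with $J_3$ and takes $k(\pm\mu^2)$ to $p_\pm$. We may therefore compute the two signatures at $p_\pm$, reading $h$ as the eigenvalue of $J_3$.

The generators of the little group are symmetric for the form $(\xi,\eta)_\pm=\xi^\dagger K(p_\pm)\eta$. At $p_+$ put $X=J_1+iJ_2$ and $Y=J_1-iJ_2$. At $p_-$ put $X=N_1+iN_2$ and $Y=-(N_1-iN_2)$, where the boost generators obey $[N_1,N_2]=-iJ_3$. In both cases $X$ raises $J_3$, $Y$ lowers it, and $[X,Y]=2J_3$. The cases differ only in the sign of the adjoint:
$$(Y\xi,\eta)_\pm=\pm(\xi,X\eta)_\pm .$$

The space $J_3=h$ is spanned by the vectors $Y^{j-h}\xi$, with $\xi$ of highest weight $j\ge|h|$. Different $j$ are orthogonal, since $X^kY^{k'}\eta=0$ for $k>k'$ and $\eta$ of highest weight. For equal $j$,
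$$(Y^k\xi,Y^k\eta)_\pm=(\pm1)^k\,\frac{k!\,(2j)!}{(2j-k)!}\,(\xi,\eta)_\pm . \tag{3.3}$$
Hence $\operatorname{sig}K_h(p_\pm)=\sum_j(\pm1)^{j-h}\sigma_j^\pm$. Substitution in (3.2) gives (3.1).

*Proof of (c) and of necessity in (b).* If $Z$ is a totally null subspace of a nondegenerate Hermitian space, then $Z^\perp/Z$ has the same signature as the whole space. Rotations about $\vec p$ preserve $\mathcal V(\vec p)$, so this applies to $Z=\mathcal V(\vec p)^\perp$ in each helicity. The quotient is positive, and its dimension therefore equals $\nu_h$.

*Proof of sufficiency in (b).* Define
$$\mathcal V_0=\{f:\ \operatorname{ord}f_i\le\lceil m_i/2\rceil\},\qquad \mathcal V_0^\perp=\{f:\ \operatorname{ord}f_i\le\lfloor m_i/2\rfloor\}. \tag{3.4}$$
By (2.7), these are orthogonal complements. They are also Poincaré invariant, because
$$\mathcal V_0=\sum_{k\ge0}t^k\ker t^{2k+1}.$$
Indeed, in the $i$-th block the $k$-th term consists of the poles of order at most $\min(m_i-k,\,k+1)$. The maximum of this over $k$ is $\lceil m_i/2\rceil$.

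On $\mathcal V_0$ the function $f^\dagger Kf'$ has at most a simple pole. As in Section 2, Lorentz transformations then map the spaces $Q(p)=\mathcal V_0(\vec p)/\mathcal V_0(\vec p)^\perp$ isometrically onto one another. These spaces may still be indefinite.

The little group $E$ of $k(0)$ is connected and solvable, and it acts on $Q(k(0))$. Choose there a maximal $E$-invariant totally null subspace $Z$, and put $R=Z^\perp/Z$. By maximality, $R$ has no invariant null line.

If $R\ne0$, Lie's theorem provides an invariant line. It is not null, so it splits off orthogonally. Repeating this, we write $R$ as an orthogonal sum of invariant lines. The null rotations are commutators in $E$ and act trivially on each line, so a line is characterized by its helicity and the sign of its norm.

Two lines of equal helicity and opposite signs would produce an invariant null line. Thus $R$ is definite in each helicity. Its signature there is $\nu_h\ge0$, so $R$ is positive.

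Finally, carry $Z^\perp$ over the cone by Lorentz transformations. This is unambiguous because $Z^\perp$ is $E$-invariant. The elements of $\mathcal V_0$ whose classes lie in the resulting smooth family form a Fermi subspace. ∎

*Table II* compares (3.1) with known spectra. Maxwell's and Hayashi's theories have the same signature inside the cone and are distinguished only outside it.

*Table II.* The sum rule for familiar Lagrangians.

| Theory | $j$: $(\sigma_j^+,\sigma_j^-)$ | Nonzero $\nu_h$ |
|---|---|---|
| Weyl, $K=P$ | 1/2: $(1,-1)$ | $\nu_{1/2}=1$ |
| Maxwell | 1: $(1,-1)$ | $\nu_{\pm1}=1$ |
| Hayashi | 1: $(1,1)$ | $\nu_0=1$ |
| Proca | 1: $(-1,-1)$; 0: $(1,-1)$ | none |
| Linearized Einstein | 2: $(1,-1)$; 0: $(-1,1)$ | $\nu_{\pm2}=1$ |

### 2) The particles of the Joos–Weinberg model

For (2.1) a stronger statement holds, which does not rest on the second condition in (2.8).

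**Theorem 2.** *Let $K(p_+)\ge0$ for small $\mu$. Then $\mathcal V_0$ is the only Fermi subspace. It contains every subspace of $\mathcal H$ that has non-negative norm and is stable under $\Box$.*

*This applies to $\mathcal L^{JW}$, whose physical helicities are*
$$\begin{cases}S-1,\ S-3,\ \dots,\ 1-S,\ \text{each twice},& S\ \text{integer},\\ S,\ S-1,\ \dots,\ -S,\ \text{each once},& S\ \text{half-integer}.\end{cases} \tag{3.5}$$

*Proof.* All $\epsilon_i\ge0$, so $\mathcal V_0$ satisfies (2.8).

Let $f$ belong to a non-negative subspace stable under $t$. For $k\ge1$,
$$\langle t^kf,t^kf\rangle=\langle t^{k-1}f,t^{k+1}f\rangle .$$
By the Schwarz inequality, $t^kf$ is null whenever $t^{k+1}f$ is null. Since $t$ is nilpotent, $t^kf$ is null for every $k\ge1$. A second use of the inequality gives $\langle f,t^kf\rangle=0$.

Let $r$ be the highest order of the pole of $f^\dagger Kf$ anywhere on the cone. This function is non-negative for small $t>0$. Its leading coefficient is therefore non-negative, and it is not identically zero. If $r\ge2$, we would have $\langle f,t^{r-1}f\rangle>0$, a contradiction.

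So $r\le1$. All terms of (2.6) with $f'=f$ are non-negative for $t>0$, and each has at most a simple pole. This means $2\operatorname{ord}f_i\le m_i+1$, or $f\in\mathcal V_0$.

Any Fermi subspace thus obeys $\mathcal V_0^\perp\subset\mathcal V^\perp\subset\mathcal V\subset\mathcal V_0$ at each $\vec p$. The two physical spaces have equal dimension by Theorem 1, so $\mathcal V=\mathcal V_0$.

For $\mathcal L^{JW}$, Eq. (2.2) gives $\epsilon_i=1$, with $m=S+h$ for $\Phi$ and $m=S-h$ for $\Xi$. Each odd $m$ contributes one state, which proves (3.5). ∎

Here $d=2S(2S+1)$, and *Table I* follows.

The prescription of [4] is $\Box\Psi=0$, that is, $\operatorname{ord}f_i\le1$. By (2.7), only the blocks with $m=1$ then carry norm. For $S\ge3/2$ it keeps two states, of helicities $\pm(S-1)$, and loses all the others in (3.5).

### 3) Local subsidiary conditions and Weinberg's theorem

Define covariant operators of order $k$,
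$$D_k=P^{\otimes k}\otimes1^{\otimes(n-k)},\qquad 0\le k\le n,$$
with $p=i\partial$. We state the result for $\Phi$. The result for $\Xi$ is its mirror image.

**Theorem 3.** *The space $\mathcal V_0$ is defined by the local equations*
$$\Box^aD_{2S-2a}\,\Phi=0,\qquad a=0,1,\dots,\lfloor S\rfloor, \tag{3.6}$$
*of which the first is the field equation. Its null states are those for which all the field strengths*
$$O_a=\Box^aD_{2S-1-2a}\,\Phi,\qquad a=0,1,\dots,\lfloor S-\tfrac12\rfloor, \tag{3.7}$$
*vanish. On $\mathcal V_0$, the field $O_a$ obeys $\Box O_a=0$ and carries exactly one physical state. Its Lorentz type and the helicity of that state are*
$$(A,B)=(S-a-\tfrac12,\ a+\tfrac12),\qquad h=2a+1-S=B-A. \tag{3.8}$$

*Proof.* Let $e_m$ be the sum of all tensor products of helicity spinors that contain $m$ factors of helicity $+\frac12$, and write $f=\sum_mf_me_m$. Splitting off the first $k$ factors gives
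$$D_ke_m=\sum_{r=\max(0,\,m-n+k)}^{\min(k,m)}u^rv^{k-r}\,e_r\otimes e_{m-r}.$$
The vectors on the right are independent for different pairs $(m,r)$, and $v\ne0$ on the forward cone. Therefore
$$\Box^aD_{n-c}\Phi=0\iff \operatorname{ord}f_m\le a+\max(0,m-c)\ \text{ for all }m. \tag{3.9}$$

For $c=2a$ the bound is $\max(a,m-a)$. Its minimum over $a$ is $\lceil m/2\rceil$, reached at $a=\lfloor m/2\rfloor$.

For $c=2a+1$ the bound is $\max(a,m-1-a)$. Its minimum is $\lfloor m/2\rfloor$, reached at $a=\max(0,\lfloor(m-1)/2\rfloor)$. Comparison with (3.4) proves the first two statements.

On $\mathcal V_0$, the component $f_m$ can contribute to $O_a$ only if $\lceil m/2\rceil>\max(a,m-1-a)$. This forces $m=2a+1$. The contribution is then a simple pole, whose coefficient is a nonzero multiple of the physical amplitude of helicity $m-S$. Finally, $O_a$ has $n-1-2a$ left-handed and $2a+1$ right-handed indices, which gives (3.8). ∎

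For example, the subsidiary condition is $\Box\Phi=0$ for $S=1$, $\Box D_1\Phi=0$ for $S=3/2$, and $\Box D_2\Phi=\Box^2\Phi=0$ for $S=2$.

This settles the difficulty raised in [2]. Weinberg's theorem concerns fields defined on physical states. For $S\ge1$, $\Phi$ is not such a field, since it changes when a null solution is added. The $O_a$ are such fields, and each obeys the theorem.

By (3.9), the first-order equation $D_1\Phi=0$ allows only a simple pole at $m=2S$. Its solutions have helicity $S$ and are null for $S\ge1$. In particular, Maxwell's waves have zero norm in the spin-1 model.

### 4) The connection with Hayashi's theory for all integer spins

For integer $S$ define two symmetric traceless tensors of rank $S$,
$$G_\pm=(P^{\otimes S}\otimes1)\,\Phi\pm(1\otimes\bar P^{\otimes S})\,\Xi. \tag{3.10}$$
Under the Majorana condition the two terms are complex conjugate up to the sign $(-1)^S$. So $G_\pm$ are real up to constant phases.

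The invariant square of such a tensor is $G^\dagger\tau G$, where $\tau$ exchanges the two groups of $S$ spinor indices. Put $\mathcal L_\pm=G_\pm^\dagger\tau G_\pm$.

For $S=1$ and a suitable phase of $\Phi$, one has $G_+\propto\partial^\mu\tilde F_{\mu\nu}$ and $G_-\propto\partial^\mu F_{\mu\nu}$. Then $\mathcal L_+$ is Hayashi's Lagrangian, and $G_-=0$ is the Lorentz condition used in [2].

**Theorem 4.** *(a) Up to a divergence, $\mathcal L^{JW}=\frac12(\mathcal L_++\mathcal L_-)$.*

*(b) $\mathcal L_\pm$ is invariant under*
$$\delta\Phi=\operatorname{Sym}\,(\bar P^{\otimes S}\otimes1)\Lambda,\qquad \delta\Xi=\mp\operatorname{Sym}\,(1\otimes P^{\otimes S})\Lambda, \tag{3.11}$$
*where $\Lambda(x)$ is a symmetric traceless tensor of rank $S$.*

*(c) The Joos–Weinberg solutions with $G_-=0$, modulo those orthogonal to all of them, form the space $\mathcal H$ of the gauge theory $\mathcal L_+$.*

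*(d) That space has $S^2$ modes per momentum, of which $S(S-1)/2$ have negative norm. Its physical helicities are $S-1,S-3,\dots,1-S$, each once. The same holds for $\mathcal L_-$.*

*Proof.* (a) Move $\tau$ to the right, where it acts trivially on symmetric spinors, and use $P\bar P=t$. The kinetic matrices are
$$K_\pm=\begin{pmatrix}\Pi&\pm t^S\\ \pm t^S&\bar\Pi\end{pmatrix}, \tag{3.12}$$
and their mean is the matrix $K^{JW}$ of (2.1).

(b) At $p=p_+$ we have $P=\bar P=\mu$, so $\delta G_\pm=\mu^S(\delta\Phi\pm\delta\Xi)=0$. By covariance this holds throughout the interior of the forward cone. Being a polynomial identity, it holds for all $p$.

(c) If $G_-[f]$ is smooth, so is $K_-f$. By (a), a Joos–Weinberg solution with $G_-=0$ therefore solves the equation of $\mathcal L_+$. On such solutions the two scalar products agree up to the factor $\frac12$. Since the product on $\mathcal H$ is nondegenerate, it remains to show that every class is reached.

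Given a solution $f=(f_\Phi,f_\Xi)$ of $\mathcal L_+$, put
$$f'=\tfrac12\big(f_\Phi+t^{-S}\bar\Pi f_\Xi,\ \ f_\Xi+t^{-S}\Pi f_\Phi\big).$$
Then $G_-[f']=0$ and $G_+[f']=G_+[f]$. These covariant rational identities are evident at $p_+$, and so hold everywhere. It follows that $K_+(f-f')=0$, so $f-f'$ is pure gauge. Also $K^{JW}f'=\frac12K_+f$ is smooth, as required.

(d) For $h\ge0$, Eqs. (2.2) and (3.12) give
$$f^\dagger K_\pm f=t^{S-h}\,\big|u^hf_\Phi\pm v^hf_\Xi\big|^2 .$$
Negative $h$ is the mirror image. Since $v\neq0$, each helicity has one block with $\epsilon=1$ and $m=S-|h|$. The sum of these $m$ is $S^2$, and exactly $S$ of them are odd. Now apply (2.7) and Theorem 1. ∎

The equivalence found in [2] thus extends to every integer spin. The Lorentz condition alone gives a positive metric only for $S=1$. Even then it discards a state of positive norm: the full Joos–Weinberg model has the physical content of $\mathcal L_+$ and $\mathcal L_-$ together.

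### 5) Restrictions on other Lagrangians

One may ask whether a different Lagrangian would give only the expected helicities $\pm S$.

**Theorem 5.** *Consider any covariant Lagrangian that has a Fermi subspace, for instance one without negative norms.*

*(a) If it contains only fields of types $(S,0)$ and $(0,S)$, then $\nu_h=\nu_{h-2}$ whenever both helicities lie in $[-S,S]$. For $S\ge3/2$ its massless states cannot have the helicities $\pm S$ alone.*

*(b) If it has massless physical states, all of helicity $\pm s$ with $s\ge3/2$, then $K(p_+)$ has a negative eigenvalue.*

*(c) Let a group $U(1)$ act by constant matrices commuting with $T$, and let it preserve the Lagrangian and the Fermi subspace. Then, for each charge and each integer $h$, the helicities $h$ and $-h$ occur equally often.*

*Proof.* (a) Only $j=S$ occurs in (3.1), so $\nu_h$ depends only on the parity of $S-h$. For $S\ge3/2$ we have $|S-2|<S$.

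(b) Suppose that $K(p_+)\ge0$. By (3.3), the rank of $K(p_\pm)$ on the highest-weight vectors of weight $j$ is $\operatorname{rank}K_j-\operatorname{rank}K_{j+1}$. By the Lemma, this is the same on both sides of the cone. Hence $|\sigma_j^-|\le\sigma_j^+$, and every term of (3.1) is non-negative.

The sum for $h=\pm(s-2)$ contains all terms of the sum for $h=\pm s$. Thus $\nu_{\pm(s-2)}\ge\nu_{\pm s}$, contrary to the assumption.

(c) The representation $T$, the matrix $K$ and the Fermi subspace all split according to the charge. Theorem 1 uses no reality condition, so it applies to each part. For integer $h$ we have $(-1)^{j-h}=(-1)^{j+h}$, and so $\nu_h=\nu_{-h}$. ∎

The bound in (a) is sharp. For $S=1$ the fourth-order matrix $tK_+$ has blocks with $m=2-|h|$, and its physical helicities are exactly $\pm1$.

Part (b) shows that the wrong-sign conformal mode of linearized gravity has a counterpart in every covariant Lagrangian for the graviton or gravitino alone. No finite set of auxiliary fields removes it.

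A duality rotation gives opposite charges to the helicities $s$ and $-s$. By (c), no Lagrangian (2.3) for a single photon, or a single boson of higher helicity, realizes this rotation by constant matrices. The vector-valued Lagrangian of [2, 8] therefore has no scalar substitute of the form (2.3) with the same property.

## 4. Conclusions

— The massless physical content of any free covariant Lagrangian is given by (3.1). The Fermi method works exactly when these numbers are non-negative.

— The Joos–Weinberg model has a unique Fermi subspace for every spin. It is defined by the local equations (3.6) and carries the helicities (3.5), in agreement with Weinberg's theorem.

— For integer spin the model is the sum of two gauge Lagrangians, which reduce to Hayashi's and its dual at $S=1$.

— For $S\ge3/2$, no quadratic scalar Lagrangian built only from $2(2S+1)$-component fields describes the helicities $\pm S$ alone.

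— These results concern free fields in four dimensions at nonzero momentum. The sum rule does not test for massive or tachyonic modes, which (2.1) does not have. Whether an interaction can preserve (3.6) remains open.

## Appendix

The following overview records the earlier ideas used above.

**1960–80.** The model and the helicity theorem are from [1], and the antisymmetric gauge field is from [3]. Adding a power of $p^2$ to Weinberg's operator, as in (3.12), follows Hammer and collaborators [11]. Gupta–Bleuler quantization of higher-spin potentials was treated in [10a]. The extra scalar carried by a pure spin-2 projector, which is one case of (3.1), is familiar from [12].

**1980–2000.** The normal form (2.6) in one variable and the jump formula (3.2) belong to the theory of the sign characteristic [13a]. The same device is used in representation theory [13b]. The finite-dimensional counterpart of the uniqueness in Theorem 2 is the sign condition of Ran and Rodman [13c]. The step added here is to evaluate the jump with the two little groups, which gives (3.1).

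The abstract Gupta–Bleuler structure is Araki's [10b]. The operator in (3.11) is the linearized higher-spin Weyl curvature [5a]. The case $S=1$ of (3.5) is due to Avdeev and Chizhov [4]. An obstruction to covariant actions for self-dual fields was argued by Marcus and Schwarz [14], and a conflict between duality and covariance has long been accepted [9]. Theorem 5(c) proves it within the class (2.3), for every field content, order and integer helicity.

**2000–26.** Towers of helicities $s,s-2,\dots$ are known for Maxwell-like Lagrangians [15]. The algorithms of [7] compute massless spectra for individual models.
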